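\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title[Stochastic Newton algorithm without truncation]{The stochastic Newton algorithm for logistic regressions needs no truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stochastic Newton algorithm, also known as the static extended Kalman filter, fits a logistic regression in a single pass over the data. Its known guarantees concern modified versions, in which the Hessian estimate is truncated or augmented, or the starting point is computed offline. We prove that the unmodified algorithm converges almost surely from every starting point as soon as the covariates have a finite second moment, which settles the question left open by Bercu, Godichon and Portier. The same assumption gives asymptotic efficiency and the exact law of the iterated logarithm. For bounded covariates we add a sub-Gaussian deviation inequality. Finally, we show that a finite risk is not enough: for some covariates with a finite moment of order $11/10$, the algorithm converges to a wrong value with positive probability.
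\end{abstract}
\maketitle

\section{Introduction}

Logistic regression is the standard way to relate a binary response to covariates, and when observations come one at a time it is natural to fit it recursively. Let $(X_n,Y_n)$ be independent copies of a pair $(X,Y)$ with values in $\dR^d\times\{0,1\}$, and put $\Phi=(1,X^T)^T$ and $\Phi_n=(1,X_n^T)^T$. The model states that
\begin{equation}\label{model}
\dP(Y=1\mid \Phi)=\pi(\theta^T\Phi),\qquad \pi(u)=\frac{e^u}{1+e^u},
\end{equation}
for an unknown $\theta\in\dR^{d+1}$. With $\varphi=\pi(1-\pi)$, the stochastic Newton algorithm is
\begin{equation}\label{SN}
S_n=S_{n-1}+\varphi(\theta_{n-1}^T\Phi_n)\Phi_n\Phi_n^T,\qquad
\theta_n=\theta_{n-1}+S_n^{-1}\Phi_n\bigl(Y_n-\pi(\theta_{n-1}^T\Phi_n)\bigr).
\end{equation}
It has no step size to tune and costs $O(d^2)$ operations per observation. The obstacle to its analysis is that $\varphi$ decays exponentially. If the iterates move far away, then $S_n$ may stop growing, and the steps no longer shrink.

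Bercu, Godichon and Portier \cite{BGP} proposed \eqref{SN} and reported that they could not prove its convergence. They studied instead a version whose weights are truncated from below at $c\,n^{-\beta}$, with $0<\beta<1/2$, and in which $S_{n-1}$ replaces $S_n$ in the update of $\theta_n$. For this version they obtained consistency under a second moment, the squared error $O(\log n/n)$ under a moment of order greater than two, and asymptotic normality under a fourth moment. Their simulations suggested that the truncation is superfluous.

Later work has continued to modify the algorithm. Boyer and Godichon-Baggioni \cite{BG} treat general convex risks under a spectral condition on the Hessian estimate, which they enforce by truncation or regularization. For bounded covariates, de Vilmarest and Wintenberger \cite{VW} bound the cumulative risk of \eqref{SN} provided that the iterates eventually stay near $\theta$, and they verify this for a truncated version; see also \cite{VW19} for a regret bound under supplementary assumptions. Bercu, Fredes and Gbaguidi \cite{BFG}, again for bounded covariates, replace the truncation by adding a strictly positive multiple of the squared residual to each weight. They reach the squared error $O(\log n/n)$ for both the parameter and the Hessian. Lee, Choi, Kim and Chae \cite{LCKC} analyze \eqref{SN} itself, after a warm start by a batch estimator. They observe numerically that logistic regression does not seem to need it.

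We show that none of these devices is required. Under a second moment, \eqref{SN} is consistent and efficient from any initial values, and it obeys the exact law of the iterated logarithm. The proof starts from the recursion satisfied by the quadratic form $(\theta_n-h)^TS_n(\theta_n-h)$. This recursion is classical for least squares \cite{LW} and for the online Newton step \cite{HAK}, and it is used with $h=\theta$ in \cite{VW,LCKC}. Our observation is that for $h=0$ its curvature term is $u^2\varphi(u)$, which is bounded. The resulting estimate of the cumulative loss is only of order $n$. It nevertheless keeps the iterates in a fixed ball half of the time, and so forces $S_n$ to grow linearly.

The risk is finite as soon as $X$ is integrable, so one may expect a first moment to be enough for consistency. We disprove this.

Sections \ref{secframe} and \ref{secalgo} fix the assumptions and the notation, and Section \ref{secmain} states the results. Section \ref{secmodel} builds the model used for the counterexample. The proofs occupy Sections \ref{secas} to \ref{secce}.

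\section{Framework}\label{secframe}

The logistic loss and its risk are
$$
\ell(u,y)=\log(1+e^u)-yu=\log\bigl(1+e^{(1-2y)u}\bigr),\qquad G(h)=\dE[\ell(h^T\Phi,Y)].
$$
Our positive results rest on two assumptions.
\begin{itemize}
\item[\textbf{(H1)}] $\dE\|\Phi\|^2<\infty$ and $\dE[\Phi\Phi^T]$ is positive definite.
\item[\textbf{(H2)}] $G$ attains its minimum at some point $\theta$.
\end{itemize}
The first is assumption (A1) of \cite{BGP}. The second holds automatically under \eqref{model}, and it also allows for misspecified models. Under \textbf{(H1)}, $G$ is twice continuously differentiable, with bounded derivatives
$$
\nabla G(h)=\dE[(\pi(h^T\Phi)-Y)\Phi],\qquad \nabla^2G(h)=\dE[\varphi(h^T\Phi)\Phi\Phi^T].
$$
As $\varphi>0$, the Hessian is positive definite everywhere, so assumption (A2) of \cite{BGP} is redundant. Thus $G$ is strongly convex on every ball, $\theta$ is unique, and $G(h_n)\to G(\theta)$ implies $h_n\to\theta$. We set
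$$
H=\nabla^2G(\theta),\qquad \Gamma=\dE\bigl[(Y-\pi(\theta^T\Phi))^2\Phi\Phi^T\bigr],\qquad \Sigma=H^{-1}\Gamma H^{-1}.
$$
Under \eqref{model}, $\Gamma=H$ is the Fisher information and $\Sigma=H^{-1}$.

\begin{rem}
The Fisher information at $\theta=0$ equals $\dE[\Phi\Phi^T]/4$. Hence \textbf{(H1)} is exactly the condition for it to be finite and invertible at every value of the parameter.
\end{rem}

\section{Stochastic Newton algorithm}\label{secalgo}

The initial values are an arbitrary deterministic vector $\theta_0$ and an arbitrary deterministic positive definite matrix $S_0$. Write
$$
u_n=\theta_{n-1}^T\Phi_n,\qquad a_n=\varphi(u_n),\qquad r_n=\pi(u_n)-Y_n,
$$
so that $S_n=S_{n-1}+a_n\Phi_n\Phi_n^T$ and $\theta_n=\theta_{n-1}-r_nS_n^{-1}\Phi_n$. Two identities will be used repeatedly. The Sherman--Morrison formula gives
\begin{equation}\label{SM}
S_n^{-1}\Phi_n=\frac{S_{n-1}^{-1}\Phi_n}{1+a_n\Phi_n^TS_{n-1}^{-1}\Phi_n}.
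\end{equation}
Moreover, for every vector $h$,
\begin{equation}\label{dual}
S_n(\theta_n-h)-S_{n-1}(\theta_{n-1}-h)=\bigl(a_n\Phi_n^T(\theta_{n-1}-h)-r_n\bigr)\Phi_n .
\end{equation}
We denote by $\cF_n$ the $\sigma$-algebra generated by the first $n$ observations, and we put
$$
\overline S_n=\frac{S_n}{n},\qquad \Delta_n=\theta_n-\theta,\qquad M_n=\sum_{k=1}^n\bigl(Y_k-\pi(\theta^T\Phi_k)\bigr)\Phi_k .
$$
The terms of $M_n$ are independent, identically distributed and centered, with covariance $\Gamma$.

\section{Main results}\label{secmain}

We begin with the two convergences left open in \cite{BGP}.

\begin{thm}\label{T1}
Under \textbf{(H1)} and \textbf{(H2)}, for all initial values,
$$
\lim_{n\to\infty}\theta_n=\theta\qquad\text{and}\qquad \lim_{n\to\infty}\overline S_n=H\qquad\text{a.s.}
$$
\end{thm}

The almost sure rate can be identified exactly, with no further assumption.

\begin{thm}\label{T2}
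Under \textbf{(H1)} and \textbf{(H2)},
$$
\limsup_{n\to\infty}\frac{n\|\theta_n-\theta\|^2}{2\log\log n}=\lambda_{\max}(\Sigma)\qquad\text{a.s.}
$$
If moreover $\dE\|\Phi\|^4<\infty$, then
\begin{equation}\label{rateH}
\|\overline S_n-H\|^2+\|\overline S_n^{\,-1}-H^{-1}\|^2=O\Bigl(\frac{\log\log n}{n}\Bigr)\qquad\text{a.s.}
\end{equation}
\end{thm}

The rate \eqref{rateH} should be compared with $n^{-2\beta}$ in \cite{BGP} and with $\log n/n$ in \cite{BFG}. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{secas}.

\begin{thm}\label{T3}
Under \textbf{(H1)} and \textbf{(H2)}, $\sqrt n(\theta_n-\theta)-H^{-1}M_n/\sqrt n$ tends to zero in probability. In particular,
$$
\sqrt n(\theta_n-\theta)\xrightarrow[n\to\infty]{\mathcal L}\mathcal N(0,\Sigma).
$$
\end{thm}

\begin{rem}
Under \eqref{model}, the algorithm is therefore asymptotically efficient, and $(\theta_n-\theta)^TS_n(\theta_n-\theta)$ converges in distribution to $\chi^2(d+1)$. The confidence regions of \cite{BGP} thus remain valid without truncation and with two moments instead of four.
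\end{rem}

For bounded covariates, the convergence is also controlled at finite times.

\begin{thm}\label{T4}
Assume \textbf{(H1)}, \textbf{(H2)} and that $\Phi$ is bounded. There is a constant $C$, depending only on the law of $(\Phi,Y)$ and on $\theta_0,S_0$, such that for all $n\ge1$ and $0<\eps\le1$,
\begin{equation}\label{conc}
\dP\Bigl(\sup_{k\ge n}\|\theta_k-\theta\|\ge\eps\Bigr)\le C\exp(-n\eps^2/C).
\end{equation}
In addition, $n\,\dE[(\theta_n-\theta)(\theta_n-\theta)^T]\to\Sigma$ and
\begin{equation}\label{regret}
\lim_{n\to\infty}\frac1{\log n}\sum_{k=1}^n\dE[G(\theta_k)-G(\theta)]=\frac12\tr(H^{-1}\Gamma),
\end{equation}
which equals $(d+1)/2$ under \eqref{model}.
\end{thm}

\begin{rem}
By \eqref{conc}, with probability $1-\delta$ the iterates stay within $\eps$ of $\theta$ after the time $C\eps^{-2}\log(C/\delta)$. This verifies the localization hypothesis of \cite{VW} for the unmodified filter. The time given in the preprint version of \cite{VW} for the truncated filter is exponential in $\eps^{-4}$ and at least of order $1/\delta$. We have not tried to make $C$ explicit.
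\end{rem}

Theorems \ref{T3} and \ref{T4} are proved in Sections \ref{secan} and \ref{secconc}. The last result, proved in Section \ref{secce}, shows that the second moment in Theorem \ref{T1} cannot be replaced by a first moment.

\begin{thm}\label{T5}
Let $d=3$. There exist a law of $X$ with $\dE\|X\|^{11/10}<\infty$, a parameter $\theta$, initial values $\theta_0,S_0$ and a vector $\theta^\circ\ne\theta$ with the following properties under \eqref{model}. The risk $G$ is finite and strictly convex, the Fisher information at $\theta$ is finite and positive definite, and
$$
\dP\Bigl(\lim_{n\to\infty}\theta_n=\theta^\circ\Bigr)\ge\frac12 .
$$
\end{thm}

\begin{rem}
We do not know whether a moment of some order in $(11/10,2)$ guarantees consistency. The exponent $11/10$ has not been optimized.
\end{rem}

\section{A heavy-tailed model}\label{secmodel}

Multiplying $\Phi$ by $\lambda>0$ and $S_0$ by $\lambda^2$, while dividing $\theta$ and $\theta_0$ by $\lambda$, divides all the iterates by $\lambda$. We may therefore let $\Phi$ take its values in $\{\lambda\}\times\dR^3$. Let $\be_0,\dots,\be_3$ be the canonical basis of $\dR^4$ and $\theta^\circ=\be_3$. For $j\ge1$, define
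$$
\sigma_j=2^{-j},\qquad \eps_j=\sigma_j^{3/4},\qquad L_j=\sigma_j^{-7},\qquad b_j=\sum_{i>j}\sigma_i^2\Bigl(2+\frac{\eps_i}2\Bigr),
$$
$$
w_j=(\lambda/L_j,\,1,\,-\sigma_j,\,b_j)^T,\qquad \phi_j=L_jw_j,\qquad \beta_j(h)=w_j^Th .
$$
Note that $\beta_j(\theta^\circ)=b_j$ is of order $\sigma_j^2$.

\begin{lem}\label{Lmodel}
There is $\lambda>0$ such that, for every large integer $J$, one can find a number $\eta$, bounded above and below by positive constants independent of $J$, a law of $\Phi$ and a parameter $\theta$ with the following properties. First, $\dP(\Phi=\phi_j)=\eta\eps_j/L_j$ for $j\ge J$, and the remaining mass is carried by a fixed finite subset of $\{\lambda\}\times\dR^3$. Second, $\|\theta-\theta^\circ-\be_1\|\le1/2$ and, under \eqref{model},
\begin{equation}\label{tuned}
\nabla G(\theta^\circ)=-\eta\be_1,\qquad \dE[\varphi(\Phi^T\theta^\circ)\Phi\Phi^T]=\eta I .
\end{equation}
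\end{lem}

\begin{proof}
For a measure $\nu$, set
$$
A_\nu=\int\varphi(\phi^T\theta^\circ)\phi\phi^T\,d\nu(\phi),\qquad \Psi_\nu(h)=\int\bigl(\pi(\phi^Th)-\pi(\phi^T\theta^\circ)\bigr)\phi\,d\nu(\phi).
$$
Let $\nu_0$ give mass $1/(27\lambda^2\varphi(\phi^T\theta^\circ))$ to each point $\phi$ of the grid $\lambda(\{1\}\times\{0,\pm\sqrt{3/2}\}^3)$. Then $A_{\nu_0}=I$. By Taylor's formula, $\Psi_{\nu_0}(h)=h-\theta^\circ+O(\lambda)$ on the ball $\mathcal B$ of center $\theta^\circ+\be_1$ and radius $1/2$. Fix $\lambda$ so that this error is at most $1/4$.

Now add the mass $\eps_j/L_j$ at $\phi_j$ for each $j\ge J$. This changes $A$ by $O(\sum_{j\ge J} L_je^{-L_jb_j})$ and $\Psi$ by $O(\sum_{j\ge J}\eps_j)$, and both tend to zero as $J\to\infty$. The matrices $\phi\phi^T$, with $\phi$ in the grid, span the symmetric matrices, because a polynomial of degree at most two that vanishes on a $3\times3\times3$ grid is zero. Hence a vanishing correction of the grid weights gives a positive measure $\nu$ with $A_\nu=I$ and $\|\Psi_\nu(h)-(h-\theta^\circ)\|\le1/2$ on $\mathcal B$.

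The continuous map $h\mapsto h-\Psi_\nu(h)+\be_1$ sends $\mathcal B$ into itself. Brouwer's theorem provides $\theta\in\mathcal B$ with $\Psi_\nu(\theta)=\be_1$. Take $\eta=1/\nu(\dR^4)$ and let $\Phi$ have the law $\eta\nu$.
\end{proof}

The moment of order $11/10$ is finite because $\sum\eps_jL_j^{1/10}=\sum\sigma_j^{1/20}<\infty$. The grid makes $G$ strictly convex. For $J$ large, $\theta^T\phi_j\ge L_j/3$ for all $j\ge J$, so the Fisher information at $\theta$ is finite and positive definite.

Here is an informal picture, which is not used in the proof. The observation $\phi_j$ has almost no effect while $\beta_j(\theta_n)\gg1/L_j$. Near the hyperplane $\{\beta_j=0\}$, it holds the iterate back and adds a large multiple of $w_jw_j^T$ to $S_n$. As $w_j$ is nearly parallel to the gradient, this freezes the descent for a long time. The iterate slides along one hyperplane, is caught by the next one before the freeze wears off, and so on towards $\theta^\circ$.

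\section{Proofs of the almost sure convergence results}\label{secas}

We use the following classical facts, where $(N_n)$ is a martingale starting from zero with increments $\xi_k$.
\begin{itemize}
\item \emph{Robbins--Siegmund theorem} \cite{RS}. Let $V_n,A_n,B_n\ge0$ be adapted, with $\dE[V_{n+1}|\cF_n]\le V_n+A_n-B_n$ and $\sum A_n<\infty$ a.s. Then $V_n$ converges and $\sum B_n<\infty$ a.s.
\item \emph{H\'ajek--R\'enyi--Chow inequality} \cite{Chow}. For a positive nondecreasing sequence $(c_n)$, $\dP(\sup_n\|N_n\|/c_n>1)\le\sum\dE\|\xi_k\|^2/c_k^2$. Also, $N_n=o(n)$ a.s. if $\sup_k\dE\|\xi_k\|^2<\infty$.
\item \emph{Maximal Azuma--Hoeffding inequality.} If $|\xi_k|\le c_k$, then $\dP(\sup_n|N_n|>t)\le2\exp(-t^2/(2\sum c_k^2))$. We apply it coordinatewise.
\item \emph{Hartman--Wintner law} \cite{HW}. If the $\xi_k$ are real, independent and identically distributed with variance $s^2$, then $\limsup N_n/\sqrt{2n\log\log n}=s$ a.s.
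\end{itemize}
The letters $c$ and $C$ denote positive constants whose values may change from line to line. We recall that $\varphi$ is even and decreasing on $\dR_+$, with $|\varphi'|\le\varphi\le1/4$, and that $u^2\varphi(u)=(u/2)^2/\cosh^2(u/2)\le1$.

\subsection{Two technical lemmas}
The first lemma holds for every sequence of observations.

\begin{lem}\label{L1}
For all $n\ge1$,
$$
\theta_n^TS_n\theta_n+2\sum_{k=1}^n\ell(u_k,Y_k)\le E_n,\qquad\text{where}\quad E_n=\theta_0^TS_0\theta_0+3n+\|S_0^{-1}\|\sum_{k=1}^n\|\Phi_k\|^2 .
$$
\end{lem}

\begin{proof}
Expanding $\theta_k=\theta_{k-1}-r_kS_k^{-1}\Phi_k$, we find
$$
\theta_k^TS_k\theta_k=\theta_{k-1}^TS_{k-1}\theta_{k-1}+u_k^2\varphi(u_k)-2r_ku_k+r_k^2\Phi_k^TS_k^{-1}\Phi_k .
$$
The last term is at most $\|S_0^{-1}\|\|\Phi_k\|^2$. The function $\ell(\cdot,Y_k)$ is convex, with derivative $r_k$ at $u_k$, so $r_ku_k\ge\ell(u_k,Y_k)-\log2$. Since $u_k^2\varphi(u_k)+2\log2\le3$, it remains to sum over $k$.
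\end{proof}

\begin{lem}\label{L2}
Under \textbf{(H1)} and \textbf{(H2)}, there are deterministic constants $c,C$ such that, almost surely, the event
$$
\cE_n=\bigl\{cn\le\lambda_{\min}(S_n)\le\lambda_{\max}(S_n)\le Cn,\ \|\theta_n\|\le C\bigr\}
$$
occurs for all large $n$. If $\Phi$ is bounded, then also $\dP(\cE_n^c)\le Ce^{-n/C}$.
\end{lem}

\begin{proof}
The function $v\mapsto\dE[((1-2Y)v^T\Phi)_+]$ is continuous on the unit sphere. Suppose that it vanishes at $v$. Then $(1-2Y)v^T\Phi\le0$ a.s., and by \textbf{(H1)} the inequality is strict with positive probability. This gives $G(\theta+v)<G(\theta)$, which contradicts \textbf{(H2)}. The function therefore has a minimum $\mu>0$.

Set $A=4+\|S_0^{-1}\|\dE\|\Phi\|^2$ and $R=2A/\mu$. Choose $\rho$ such that $Q=\dE[\Phi\Phi^T\ind_{\|\Phi\|\le\rho}]$ is positive definite, and let $q$ be its least eigenvalue. Define
$$
I_k=\ind_{\|\theta_{k-1}\|>R},\qquad \xi_k=I_k\frac{((1-2Y_k)u_k)_+}{\|\theta_{k-1}\|},\qquad Q_k=(1-I_k)\Phi_k\Phi_k^T\ind_{\|\Phi_k\|\le\rho},
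$$
with $\xi_k=0$ when $I_k=0$. Consider the three conditions
\begin{equation}\label{three}
E_n\le An,\qquad \Bigl|\sum_{k=1}^n\bigl(\xi_k-\dE[\xi_k|\cF_{k-1}]\bigr)\Bigr|\le\frac{\mu n}4,\qquad \Bigl\|\sum_{k=1}^n\bigl(Q_k-(1-I_k)Q\bigr)\Bigr\|\le\frac{qn}4 .
\end{equation}
Since $0\le\xi_k\le\|\Phi_k\|$ and $Q_k$ is bounded, the strong laws show that they hold a.s. for large $n$. If $\Phi$ is bounded, Azuma's inequality shows that they fail with probability at most $Ce^{-n/C}$.

Assume \eqref{three}. As $\ell(u,y)\ge((1-2y)u)_+$, we have $\ell(u_k,Y_k)\ge R\xi_k$, and Lemma \ref{L1} gives $\sum_{k\le n}\xi_k\le\mu n/4$. But $\dE[\xi_k|\cF_{k-1}]\ge\mu I_k$, so $\sum_{k\le n}I_k\le n/2$. Whenever $Q_k\ne0$, we have $|u_k|\le R\rho$. Hence
$$
S_n\ge\varphi(R\rho)\sum_{k=1}^nQ_k\ge\varphi(R\rho)\,\frac{qn}{4}\,I .
$$
Finally, $\lambda_{\max}(S_n)\le\|S_0\|+\sum_{k\le n}\|\Phi_k\|^2\le Cn$, and Lemma \ref{L1} yields $\|\theta_n\|^2\le An/\lambda_{\min}(S_n)$.
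\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We follow the Robbins--Siegmund argument of \cite{BGP}, taking into account that $S_{n+1}$ is not $\cF_n$-measurable. Put $P_n=S_n^{-1}$. By \eqref{SM},
\begin{equation}\label{step}
\theta_{n+1}-\theta_n=-r_{n+1}P_n\Phi_{n+1}+\frac{t_n}{1+t_n}\,r_{n+1}P_n\Phi_{n+1},
\end{equation}
where $0\le t_n\le\|P_n\|\|\Phi_{n+1}\|^2$. Since $t/(1+t)\le\sqrt t$, the last term has norm at most $\|P_n\|^{3/2}\|\Phi_{n+1}\|^2$. Moreover, $\|\theta_{n+1}-\theta_n\|\le\|P_n\|\|\Phi_{n+1}\|$ and $\|P_n\|\le\|P_0\|$. As $\nabla G$ and $\nabla^2G$ are bounded, Taylor's formula gives
$$
\dE[G(\theta_{n+1})|\cF_n]\le G(\theta_n)-\nabla G(\theta_n)^TP_n\nabla G(\theta_n)+C\|P_n\|^{3/2}.
$$
By Lemma \ref{L2}, the last term is a.s. summable. Therefore $G(\theta_n)$ converges and, by Lemma \ref{L2} again, $\sum\|\nabla G(\theta_n)\|^2/n<\infty$ a.s. So $\nabla G(\theta_n)$ tends to zero along a subsequence. Since $(\theta_n)$ is bounded, this subsequence tends to $\theta$. The limit of $G(\theta_n)$ is thus $G(\theta)$, and $\theta_n\to\theta$ a.s.

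Next, let $\omega_k=\|\Phi_k\|^2\min(1,\|\Delta_{k-1}\|\|\Phi_k\|)$. For every $\delta>0$, the strong law bounds $\limsup n^{-1}\sum_{k\le n}\omega_k$ by $\dE[\|\Phi\|^2\min(1,\delta\|\Phi\|)]$. Letting $\delta\to0$, we obtain
\begin{equation}\label{omega}
\sum_{k=1}^n\omega_k=o(n)\qquad\text{a.s.}
\end{equation}
Since $\varphi$ is bounded by $1$ and $1$-Lipschitz,
\begin{equation}\label{Sdec}
\Bigl\|S_n-S_0-\sum_{k=1}^n\varphi(\theta^T\Phi_k)\Phi_k\Phi_k^T\Bigr\|\le\sum_{k=1}^n\omega_k .
\end{equation}
The strong law now gives $\overline S_n\to H$ a.s. \qed

\subsection{Proof of Theorem \ref{T2}}
Summing \eqref{dual} with $h=\theta$, we get
\begin{equation}\label{lin}
S_n\Delta_n=S_0\Delta_0+M_n+R_n,\qquad R_n=\sum_{k=1}^n\bigl(\pi(u_k-\delta_k)-\pi(u_k)+\varphi(u_k)\delta_k\bigr)\Phi_k,
\end{equation}
where $\delta_k=\Delta_{k-1}^T\Phi_k$. The coefficient of $\Phi_k$ is at most $|\delta_k|\min(1,|\delta_k|)$ in absolute value. Hence the $k$th term of $R_n$ has norm at most $\omega_k\|\Delta_{k-1}\|$. Introduce
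$$
M_n^*=n^{1/4}\Bigl(1+\max_{1\le k\le n}k^{-1/4}\|M_k\|\Bigr),\qquad D_n=\max_{1\le k\le n}k^{3/4}\|\Delta_k\| .
$$
We claim that
\begin{equation}\label{strong}
n\Delta_n=H^{-1}M_n+o(M_n^*)\qquad\text{a.s.}
\end{equation}
Indeed, \eqref{omega} and a summation by parts give $\sum_{k\le n}k^{-3/4}\omega_k=o(n^{1/4})$. Consequently, $\|R_n\|\le O(1)+o(n^{1/4})D_n$. By \eqref{lin} and Lemma \ref{L2}, almost surely for $n$ large,
$$
n^{3/4}\|\Delta_n\|\le Cn^{-1/4}M_n^*+\tfrac12D_n .
$$
The sequences $D_n$ and $n^{-1/4}M_n^*\ge1$ are nondecreasing. Taking maxima, we find $D_n=O(n^{-1/4}M_n^*)$, whence $R_n=o(M_n^*)$. Then \eqref{strong} follows from \eqref{lin} and $\overline S_n\to H$.

By the Hartman--Wintner law, $M_n^*=O(\sqrt{n\log\log n})$ a.s. Applying the same law to $v^TH^{-1}M_n$, for $v$ in finer and finer finite nets of the unit sphere, we obtain
$$
\limsup_{n\to\infty}\frac{\|H^{-1}M_n\|^2}{2n\log\log n}=\lambda_{\max}(\Sigma)\qquad\text{a.s.}
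$$
Together with \eqref{strong}, this proves the first assertion.

Suppose now that $\dE\|\Phi\|^4<\infty$. The first assertion and a summation by parts give
$$
\sum_{k=1}^n\omega_k\le\sum_{k=1}^n\|\Delta_{k-1}\|\|\Phi_k\|^3=O(\sqrt{n\log\log n})\qquad\text{a.s.}
$$
By the Hartman--Wintner law, $\sum_{k\le n}\varphi(\theta^T\Phi_k)\Phi_k\Phi_k^T-nH$ satisfies the same bound. We deduce \eqref{rateH} from \eqref{Sdec} and the identity $\overline S_n^{\,-1}-H^{-1}=\overline S_n^{\,-1}(H-\overline S_n)H^{-1}$. \qed

\section{Proof of the asymptotic normality}\label{secan}

Doob's inequality, applied on dyadic blocks, yields
$$
\dE\Bigl[\max_{1\le k\le n}k^{-1/2}\|M_k\|^2\Bigr]\le\sum_{2^i\le n}2^{-i/2}\cdot4\cdot2^{i+1}\tr\Gamma=O(\sqrt n).
$$
Thus $M_n^*/\sqrt n$ is bounded in probability. By \eqref{strong}, the norm of $\sqrt n\Delta_n-H^{-1}M_n/\sqrt n$ is the product of $M_n^*/\sqrt n$ and a sequence that tends to zero a.s., so it tends to zero in probability. The central limit theorem for $M_n$ completes the proof of Theorem \ref{T3}. \qed

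\section{Proof of the deviation inequality}\label{secconc}

Let $\Phi$ be bounded and put $\Omega_m=\bigcap_{k\ge m}\cE_k$. By Lemma \ref{L2}, $\dP(\Omega_m^c)\le Ce^{-m/C}$.

\subsection{A fixed radius}
Set $g_k=G(\theta_k)-G(\theta)$. On $\cE_k$, strong convexity on balls gives $\nabla G(\theta_k)^TP_k\nabla G(\theta_k)\ge\kappa g_k/k$ for some constant $\kappa\in(0,1)$, and the last term of \eqref{step} is $O(k^{-2})$. Hence, on $\cE_k$,
$$
g_{k+1}\le\Bigl(1-\frac\kappa k\Bigr)g_k+\xi_{k+1}+\frac C{k^2},\qquad \xi_{k+1}=\ind_{\cE_k}\nabla G(\theta_k)^TP_k\bigl(\nabla G(\theta_k)-r_{k+1}\Phi_{k+1}\bigr).
$$
The $\xi_k$ are martingale increments bounded by $C/k$. So $N_k=\sum_{m<i\le k}\xi_i$ satisfies $\sup_k|N_k|\le t$ outside an event of probability $2e^{-mt^2/C}$. When this bound and $\Omega_m$ both hold, $x_k=g_k-N_k-t$ satisfies $x_{k+1}\le(1-\kappa/k)x_k+C/k^2$. It follows that
$$
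g_k\le C(m/k)^\kappa+2t+C/m\qquad\text{for all }k\ge m.
$$
Take $t$ small and $k$ beyond a large multiple of $m$. We conclude that, for each $\delta>0$, there is $C_\delta$ such that for all $m\ge1$,
\begin{equation}\label{fixed}
\dP\Bigl(\sup_{k\ge m}\|\Delta_k\|>\delta\Bigr)\le C_\delta e^{-m/C_\delta}.
\end{equation}

\subsection{Proof of Theorem \ref{T4}}
Let $\delta\le1$, and work on $\Omega_m\cap\{\sup_{k\ge m}\|\Delta_k\|\le\delta\}$. There $\omega_k\le C\delta$ for $k>m$, and $\|S_m\Delta_m\|+\|M_m\|\le Cm$. Put $D_k'=\max_{m\le j\le k}j^{3/4}\|\Delta_j\|$. Subtracting \eqref{lin} at time $m$ from \eqref{lin} at time $k\ge m$, we obtain
$$
k^{3/4}\|\Delta_k\|\le C\bigl(m^{3/4}+k^{-1/4}M_k^*\bigr)+C\delta D_k',
$$
with $C$ independent of $\delta$. Fix $\delta$ such that $C\delta\le1/2$. Taking maxima as before,
\begin{equation}\label{local}
\|\Delta_k\|\le C\bigl((m/k)^{3/4}+M_k^*/k\bigr)\qquad\text{for all }k\ge m .
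\end{equation}
Azuma's inequality on the blocks $k2^{-i-1}<j\le k2^{-i}$ shows that, for $x\ge2$,
$$
\dP(M_k^*>x\sqrt k)\le C\sum_{i\ge0}\exp(-x^22^{i/2}/C)\le Ce^{-x^2/C}.
$$
Since $M_k^*$ is nondecreasing, a union bound over $k=2^in$ gives $\dP(\sup_{k\ge n}M_k^*/k>t)\le Ce^{-nt^2/C}$ for all $t>0$.

To prove \eqref{conc}, we may assume that $n\eps^2$ exceeds a large constant. Choose $m=\lceil cn\eps^2\rceil$ and $t=c\eps$, with $c$ so small that the right-hand side of \eqref{local} is less than $\eps$ for $k\ge n$ whenever $M_k^*/k\le t$. Each of the excluded events has probability at most $Ce^{-n\eps^2/C}$, which gives \eqref{conc}.

Lemma \ref{L1} provides the deterministic bound $\|\Delta_n\|^2\le Cn$. With \eqref{conc}, it shows that $n^2\dE\|\Delta_n\|^4$ is bounded. Hence $n\Delta_n\Delta_n^T$ is uniformly integrable, and Theorem \ref{T3} gives $n\dE[\Delta_n\Delta_n^T]\to\Sigma$. Finally, $g_n=\frac12\Delta_n^TH\Delta_n+O(\|\Delta_n\|^3)$ because $G$ has bounded third derivatives. So $n\dE[g_n]\to\frac12\tr(H\Sigma)$, and \eqref{regret} follows. \qed

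\section{Proof of the counterexample}\label{secce}

We prove Theorem \ref{T5} for the model of Lemma \ref{Lmodel}, with $J$ large. In this section, constants do not depend on $J$, $m$ or $n$, and $o(1)$ denotes a quantity that tends to zero uniformly as $J\to\infty$. We write $\vartheta_n=\theta_n-\theta^\circ$.

\subsection{The stages}
It is convenient to start the clock at $n_0=L_{J+1}^{100}$. Set $K_J=\sigma_{J+1}^{-5}n_0$, $\zeta_J=0$, and $K_j=\zeta_j=0$ for $j<J$. The initial values are
$$
S_{n_0}=\eta n_0I+K_Jw_Jw_J^T,\qquad \theta_{n_0}=\eta n_0S_{n_0}^{-1}(\theta^\circ+\be_1).
$$
A direct computation gives $\vartheta_{n_0}=\be_1-(1+O(\sigma_J^2))w_J$, which has norm $\sigma_J+O(\sigma_J^2)$.

For $m>J$, stage $m$ consists of the steps $T_m<k\le T_{m+1}$, where
$$
T_{J+1}=n_0,\qquad T_{m+1}=\lceil6\sigma_m^2K_{m-1}/\eta\rceil .
$$
During this stage we accumulate
$$
K_m(n)=L_m^2\sum_{T_m<k\le n}a_k\ind_{\Phi_k=\phi_m},\qquad \zeta_m(n)=L_m\sum_{T_m<k\le n}(a_ku_k-r_k)\ind_{\Phi_k=\phi_m}.
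$$
These quantities are frozen at time $T_{m+1}$, and we then drop the argument $n$. In stage $m$, we abbreviate $\sigma=\sigma_m$, $\eps=\eps_m$ and $L=L_m$. The set
$$
\cR_m=\bigl\{h:\ \|h-\theta^\circ\|\le3\sigma,\quad L_j\beta_j(h)\ge\sigma_j^{-1/4}\ \text{ for all } j\ge J,\ j\ne m\bigr\}
$$
is convex and contains $\theta^\circ$. We shall show that, with probability at least $1/2$, for every $m>J$,
\begin{itemize}
\item[\textbf{(I)}] $\theta_n\in\cR_m$ for $T_m\le n\le T_{m+1}$;
\item[\textbf{(II)}] $K_m\ge\sigma_{m+1}^{-3}K_{m-1}$.
\end{itemize}
These properties imply $\theta_n\to\theta^\circ$, and hence the theorem. We stop the process at the first failure of one of them. All the estimates below hold up to and including that time, and they will show that no failure occurs. Property \textbf{(II)} for the earlier stages and the initial choices give
\begin{equation}\label{times}
T_m\le C\sigma^5K_{m-1},\qquad T_{m+1}\ge c\sigma^{-3}T_m,\qquad T_m\ge L^{100}.
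\end{equation}

\subsection{Control of the noise}
Let $h\in\cR_m$, $j\ge J$, $j\ne m$ and $u=L_j\beta_j(h)$. The numbers $\varphi(u)$, $u\varphi(u)$, $1-\pi(u)$ and $\dP(Y=0|\Phi=\phi_j)$ are all $O(\exp(-\sigma_j^{-1/4}/2))$, which is negligible against every power of $L_j$. In particular, the atoms other than $\phi_m$ contribute a bounded third derivative to $G$ on $\cR_m$. The contribution of $\phi_m$ to \eqref{tuned} is $O(\sigma^2)$. Therefore, for $h\in\cR_m$,
\begin{equation}\label{smooth}
\begin{aligned}
\dE[\varphi(h^T\Phi)\Phi\Phi^T\ind_{\Phi\ne\phi_m}]&=\eta I+O(\sigma),\\
\dE[(\pi(h^T\Phi)-Y)\Phi\ind_{\Phi\ne\phi_m}]&=\eta(h-\theta^\circ-\be_1)+O(\sigma^2).
\end{aligned}
\end{equation}

Consider the variables $a_k\Phi_k\Phi_k^T$, $a_ku_k\Phi_k$, $r_k\Phi_k$ and $|r_k|\|\Phi_k\|$, together with their products by $\ind_{\Phi_k=\phi_m}$, where $m$ is the stage of the step $k$. This stage is $\cF_{k-1}$-measurable. By the preceding bounds, the conditional second moments of these variables are at most $CL^4\le Ck^{1/25}$. We have $\sum_{k>n_0}k^{1/25-3/2}=o(1)$. By the H\'ajek--R\'enyi--Chow inequality, the following event has probability at least $1/2$: for every $n$, each of the stopped partial sums of these variables is within $n^{3/4}$ of the corresponding sum of conditional expectations. We work on this event, and the rest of the proof is deterministic.

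Put $v_n=L\beta_m(\theta_n)$ and $\chi(v)=v\varphi(v)-\pi(v)+1/2$. The function $\chi$ is odd and decreasing, and $|\chi|\le1/2$. In stage $m$,
\begin{equation}\label{Kzeta}
\begin{aligned}
K_m(n)&=\eta\eps L\sum_{T_m<k\le n}\varphi(v_{k-1})+O(n^{3/4}),\\
\zeta_m(n)&=\eta\eps\sum_{T_m<k\le n}\Bigl(\frac12+\chi(v_{k-1})\Bigr)+o(\eps n).
\end{aligned}
\end{equation}
Let $U_n=S_n-\sum_{j\le m}K_jw_jw_j^T$. By \eqref{times}, the earlier stages are so short that summing an error $O(\sigma_j^i)$ over the steps of all stages $j\le m$ gives $O(\sigma^in)$, for $i=1,2$. Hence \eqref{smooth} yields $U_n=\eta n(I+O(\sigma))$. In particular, $S_n\ge cnI$. As $\dE\|\Phi\|\le C$, it follows that
\begin{equation}\label{move}
\|\theta_{n'}-\theta_n\|\le\frac Cn\bigl(n'-n+n^{3/4}\bigr)\qquad\text{for } n\le n'\le2n .
\end{equation}
Single steps are thus $O(n^{-1/4})$. So $\|\vartheta_n\|\le7\sigma$ at any time $n\in[T_m,T_{m+1}]$ at which \textbf{(I)} is to be checked.

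\subsection{A balance equation}
Sum \eqref{dual} with $h=\theta^\circ$. For each $j$, the steps of stage $j$ with $\Phi_k=\phi_j$ contribute $(\zeta_j-K_jb_j)w_j$. By \eqref{smooth}, the remaining part of a step of stage $j$ has conditional expectation $\eta\be_1+O(\sigma_j^2)$. Since $S_{n_0}\vartheta_{n_0}=\eta n_0\be_1-K_Jb_Jw_J$ and $w_j^T\vartheta_n=\beta_j(\theta_n)-b_j$, we obtain
$$
U_n\vartheta_n+\sum_{j\le m}\bigl(K_j\beta_j(\theta_n)-\zeta_j\bigr)w_j=\eta n\be_1+O(\sigma^2n).
$$
The indices $j\le m-3$ are negligible. Indeed, the definition of $T_m$ gives $K_{m-2}\le\eta n/(24\sigma^2)$, so $K_{m-3}=O(\sigma n)$ by \textbf{(II)}. As $|\beta_j(\theta_n)|\le C\sigma_j$, \textbf{(II)} then gives $\sum_{j\le m-3}K_j|\beta_j(\theta_n)|=O(\sigma^2n)$. Moreover, \eqref{Kzeta} and \eqref{times} give
$$
\sum_{j\le m-2}|\zeta_j|=O(\sigma^3n),\qquad |\zeta_{m-1}|+|\zeta_m(n)|=O(\eps n).
$$
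For $i=0,1,2$, define
$$
B_i=\frac{\beta_{m-i}(\theta_n)}{\sigma^2},\qquad k_i=\frac{\sigma^2K_{m-i}}{\eta n},\qquad f_i=k_iB_i-\frac{\zeta_{m-i}}{\eta n}=k_iB_i+O(\eps).
$$
We have proved that
\begin{equation}\label{balance}
\vartheta_n+f_0w_m+f_1w_{m-1}+f_2w_{m-2}=\be_1+O(\sigma^2).
\end{equation}
Also, $k_0\ge0$, $k_1\ge1/6-o(1)$ and $k_2\le\min(1/24,\sigma^3k_1)$. Let $z=\be_2^T\vartheta_n/\sigma$. The coordinates $1$ and $2$ of \eqref{balance} give
\begin{equation}\label{forces}
f_0+f_1+f_2=1+O(\sigma),\qquad z=2+2f_2-f_0+O(\sigma).
\end{equation}
On the other hand, the definition of $w_j$ shows that for all $j\ge J$,
\begin{equation}\label{geom}
\beta_{j-1}(\theta_n)-\beta_j(\theta_n)=\sigma_j^2\Bigl(2+\frac{\eps_j}2-\frac{\sigma z}{\sigma_j}+O(\sigma)\Bigr).
\end{equation}
In particular,
\begin{equation}\label{geom2}
B_1-B_0=2+\frac\eps2-z+O(\sigma),\qquad B_2-B_1=8-2z+o(1).
\end{equation}

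\subsection{Proof of (I)}
The differences between the $B_i$ are bounded, $\sum k_iB_i=1+o(1)$ and $\sum k_i\ge1/7$. So the $B_i$ are bounded. Then $f_2$ is bounded, and by \eqref{forces} so are $f_0$ and $f_1$. We claim that
\begin{equation}\label{claim}
f_1\ge1/8,\qquad 9/8\le z\le5/2,\qquad B_0\ge-o(1).
\end{equation}

Suppose first that $k_2\le\sigma$, so that $f_2=o(1)$. Then \eqref{forces} and \eqref{geom2} give
$$
B_0=\Bigl(1+\frac1{k_1}\Bigr)\Bigl(\frac1{1+k_1}-f_0\Bigr)+o(1).
$$
Combine this with $f_0=k_0B_0+o(1)$. For either sign of $B_0$, we find $B_0\ge-o(1)$ and $-o(1)\le f_0\le1/(1+k_1)+o(1)\le6/7+o(1)$. The claim follows from \eqref{forces}.

Suppose next that $k_2>\sigma$. Then $k_1\ge\sigma^{-2}$ and $B_1=o(1)$. By \eqref{geom2}, $B_0=z-2+o(1)$ and $B_2=4-2B_0+o(1)$. The second equation of \eqref{forces} becomes
$$
(1+4k_2+k_0)B_0=8k_2+o(1).
$$
Hence $-o(1)\le B_0\le1/3+o(1)$, $f_0\le1/3+o(1)$ and $f_2\le1/6+o(1)$. The claim follows again.

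The coordinates $0$ and $3$ of $\vartheta_n$ are $O(\sigma^2)$ by \eqref{balance}. So is its coordinate $1$, because $\beta_m(\theta_n)=O(\sigma^2)$. Thus $\|\vartheta_n\|\le3\sigma$.

Next, $K_{m-1}\le C\eps Ln$, by \eqref{Kzeta} or by the choice of $K_J$. Therefore $f_1\ge1/8$ implies
$$
L_{m-1}\beta_{m-1}(\theta_n)\ge c/\eps\ge\sigma_{m-1}^{-1/4}.
$$
By \eqref{geom} and \eqref{claim}, the difference $\beta_{j-1}(\theta_n)-\beta_j(\theta_n)$ is at least $\sigma_j^2/2$ for $j\le m-1$, and at most $-\sigma_j^2/5$ for $j\ge m+1$. Since $B_1\ge0$ and $B_0\ge-o(1)$, we get $\beta_j(\theta_n)\ge c\sigma_j^2$ for every $j\ge J$ other than $m-1$ and $m$. Hence $\theta_n\in\cR_m$.

\subsection{Proof of (II)}
Fix an integer $D$ with $(D-1)|\chi(1)|\ge2$, and let $N=\lceil\sigma^3K_{m-1}\rceil$. By \eqref{times}, the interval $[N/2,2DN]$ lies inside stage $m$. On this interval, $k_1\ge c/\sigma$ and $k_2\le C\sigma^2$, so $B_1=O(\sigma)$ and $f_2=O(\sigma^2)$. Then \eqref{forces} and \eqref{geom2} give $f_0+B_0=-\eps/2+O(\sigma)$, that is,
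\begin{equation}\label{trap}
(1+k_0)B_0=\frac{\zeta_m(n)}{\eta n}-\frac\eps2+O(\sigma).
\end{equation}
Recall that $\sigma=o(\eps)$.

Suppose that $v_n\ge1$ throughout $[N,DN]$. By \eqref{Kzeta} and the choice of $D$, the right-hand side of \eqref{trap} is then negative at $n=DN$, whereas $B_0>0$. This is impossible. The case $v_n\le-1$ is excluded in the same way. By \eqref{move}, $v_n$ changes by $o(1)$ at each step. So $|v_{n_1}|\le1$ for some $n_1\in[N,DN]$.

We now show that $|v_n|<2$ on $[n_1,2DN]$. Otherwise, let $n'$ be the first time in this interval with $|v_{n'}|\ge2$, and put $n=n'-\lfloor(n')^{7/8}\rfloor$. By \eqref{move}, the iterate moves by $O(n^{-1/8})$ on $[n,n']$, and $Ln^{-1/8}\le\sigma^2$. Thus $n>n_1$, $3/2\le|v_n|<2$, and $v_n$ has the sign of $v_{n'}$. Summing \eqref{dual} over $(n,n']$ with $h=\theta_{n'}$ gives
$$
S_n(\theta_{n'}-\theta_n)=-\sum_{n<k\le n'}r_k\Phi_k+\sum_{n<k\le n'}a_k\Phi_k\Phi_k^T(\theta_{k-1}-\theta_{n'}).
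$$
The second sum is $O((n'-n)Ln^{-1/8})$. By \eqref{smooth}, and adding the contribution of $\phi_m$, the first sum equals
$$
\eta(n'-n)\bigl(\vartheta_n-\be_1+\eps(\pi(v_n)-1)w_m+O(\sigma^2)\bigr).
$$
At time $n$ we have $B_0=v_n/(L\sigma^2)=O(\sigma)$, so $f_0=-\eps/2+O(\sigma)$. Using \eqref{balance}, we arrive at
\begin{equation}\label{block}
\frac{S_n(\theta_{n'}-\theta_n)}{\eta(n'-n)}=f_1w_{m-1}-\Bigl(\eps\bigl(\pi(v_n)-\tfrac12\bigr)+O(\sigma)\Bigr)w_m+\xi,\qquad \|\xi\|=O(\sigma^2).
\end{equation}

Write $\widetilde S=S_n-K_m(n)w_mw_m^T=V+K_{m-1}w_{m-1}w_{m-1}^T$. Since $K_{m-2}\le N$, we have $cnI\le V\le CnI$. Let $p=w_m^T\widetilde S^{-1}w_m$. The vector $y=\be_2+2\sigma\be_1$ satisfies $w_{m-1}^Ty=0$ and $w_m^Ty=\sigma$. By the Cauchy--Schwarz inequality, $p\ge\sigma^2/(y^TVy)\ge c\sigma^2/n$. By the Sherman--Morrison formula, $\|\widetilde S^{-1}w_{m-1}\|\le C/K_{m-1}\le C\sigma^3/n$. Consequently,
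$$
|w_m^T\widetilde S^{-1}w_{m-1}|\le C\sigma p,\qquad |w_m^T\widetilde S^{-1}\xi|\le C\sqrt{p/n}\,\|\xi\|\le C\sigma p .
$$
The same formula shows that $S_n^{-1}w_m$ is a positive multiple of $\widetilde S^{-1}w_m$. Multiplying \eqref{block} by $w_m^TS_n^{-1}$, we see that $v_{n'}-v_n$ is a positive multiple of $-\eps(\pi(v_n)-1/2)+O(\sigma)$. Its sign is therefore opposite to that of $v_n$. This contradicts $|v_{n'}|\ge2>|v_n|$.

Hence $|v_n|<2$ on $[DN,2DN]$, and \eqref{Kzeta} gives
$$
K_m\ge c\,\eps LN\ge c\,\sigma^{-13/4}K_{m-1}\ge\sigma_{m+1}^{-3}K_{m-1}
$$
for $J$ large. This is \textbf{(II)}, and the proof of Theorem \ref{T5} is complete. \qed

\end{document}
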